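\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{conj}[teor]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{Dimension-free estimates on the Neumann and Steklov principal eigenvalues of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma_1$ and $\mu_1$ be the principal Steklov and Neumann eigenvalues of a convex domain $\Omega\subset\R^n$. We prove that, up to constants independent of the dimension, $P(\Omega)\sigma_1/|\Omega|$ lies between the logarithmic Sobolev constant of $\Omega$ and $\mu_1$. The same method gives a Payne--Weinberger inequality for the Steklov problem, $\sigma_1\ge |\Omega|/(P(\Omega)D(\Omega)^2)$, in every dimension. Collapsing domains show that these estimates have the right form, and that the ratio $|\Omega|\mu_1/(P(\Omega)\sigma_1)$ of Henrot and Michetti has infimum of order $1$ and supremum of order $n$. The lower bound $1$ conjectured in the plane is false for every $n\ge3$. In the plane we do not reach it, but we prove the bound $\pi^2/12$.
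\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded, open and convex set, with volume $|\Omega|$, perimeter $P(\Omega)$ and diameter $D(\Omega)$. The Neumann and Steklov problems on $\Omega$ are
\[
\begin{cases}-\Delta u=\mu u&\text{in }\Omega,\\ \partial_\nu u=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}\Delta v=0&\text{in }\Omega,\\ \partial_\nu v=\sigma v&\text{on }\partial\Omega.\end{cases}
\]
Their eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\dots$ and $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$ are given by
\begin{equation}\label{eq:minmax}
\mu_k(\Omega)=\inf_{E}\sup_{w\in E\setminus\{0\}}\frac{\int_\Omega|\nabla w|^2\,dx}{\int_\Omega w^2\,dx},
\qquad
\sigma_k(\Omega)=\inf_{E}\sup_{w\in E\setminus\{0\}}\frac{\int_\Omega|\nabla w|^2\,dx}{\int_{\partial\Omega}w^2\,d\Hn},
\end{equation}
where $E$ runs over the subspaces of $H^1(\Omega)$ of dimension $k+1$. To compare them, we set
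\[
\Lambda_k(\Omega)=\frac{P(\Omega)\sigma_k(\Omega)}{|\Omega|},\qquad\qquad F(\Omega)=\frac{\mu_1(\Omega)}{\Lambda_1(\Omega)}=\frac{|\Omega|\mu_1(\Omega)}{P(\Omega)\sigma_1(\Omega)}.
\]
Henrot and Michetti \cite{HM22} showed that without convexity $F$ can be arbitrarily small or large, whereas
\[
0.62<\frac{\pi^2}{6\sqrt[3]{18}}\le F(\Omega)\le 9.04
\]
for planar convex sets. On numerical grounds they proposed the following bounds.

\begin{conj}[Henrot, Michetti \cite{HM22}]\label{conj}
Every bounded, open and convex set $\Omega\subset\R^2$ satisfies $1<F(\Omega)<2$.
\end{conj}

The constants $1$ and $2$ come from collapsing domains. If $h\ge0$ is concave on $[0,1]$ with unit integral, and
\[
\Omega_\eps=\{0<x<1,\ 0<y<\eps h(x)\},
\]
then $\mu_1(\Omega_\eps)$ and $\Lambda_1(\Omega_\eps)$ converge to the eigenvalues $\mu_1(h)$ and $\sigma_1(h)$ of two Sturm--Liouville problems \cite{HM22}. Troesch \cite{T65} proved that $\sigma_1(h)\le12$, with equality for the parabola $6x(1-x)$. Acampora, Amato and Cristoforoni \cite{AAC23} proved that $\sigma_1(h)\ge j_{1,1}^2/2\approx7.34$, with equality for right triangles. They also proved that $\mu_1(h)\le2\sigma_1(h)$, and that $\mu_1(h)\ge\sigma_1(h)$ for symmetric $h$.

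These results raise two questions about convex domains that are neither thin nor planar. Does $\Lambda_1$ always behave like $\mu_1$? And is the lower bound for $\sigma_1(h)$ the trace of a general inequality, as $\mu_1(h)\ge\pi^2$ is the trace of the Payne--Weinberger inequality $\mu_1\ge\pi^2/D^2$?

The known lower bounds for $\sigma_1$, surveyed in \cite[Section 4.1]{CGGS}, give only partial answers. Those based on positive boundary curvature \cite{P70,DK24} do not apply to polytopes. The argument of \cite{BP62,KS68} with the radial vector field gives
\[
\sigma_1\ge \frac{r\mu_1}{n+2D\sqrt{\mu_1}},
\]
where $r$ is the inradius. This yields $F=O(n)$, and a Payne--Weinberger constant of order $1/n$.

Our answer involves a third quantity, the logarithmic Sobolev constant $\rho(\Omega)$ of Definition \ref{def:rho}, which satisfies $0<\rho(\Omega)\le\mu_1(\Omega)$. Throughout, $c$ and $C$ denote positive universal constants; in particular they do not depend on $n$. The main result is the following.

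\begin{teor}\label{teor:main}
For every $n\ge2$ and every bounded, open and convex set $\Omega\subset\R^n$,
\[
\frac19\,\rho(\Omega)\le\frac{P(\Omega)\sigma_1(\Omega)}{|\Omega|}\le C\mu_1(\Omega).
\]
\end{teor}

Thus $F$ is bounded from below uniformly in the dimension, and it can be large only if $\mu_1/\rho$ is large. The second question also has a positive answer.

\begin{teor}\label{teor:PW}
For every $n\ge2$, every bounded, open and convex set $\Omega\subset\R^n$ and every $k\ge1$,
\begin{equation}\label{eq:PWk}
\Lambda_k(\Omega)\ge\frac{\sqrt{\mu_k(\Omega)}}{\pi D(\Omega)}.
\qquad\text{In particular,}\qquad
\sigma_1(\Omega)\ge\frac{|\Omega|}{P(\Omega)D(\Omega)^2}.
\end{equation}
If $n=2$, then in addition
\begin{equation}\label{eq:twelve}
\sigma_1(\Omega)\le\frac{12\,|\Omega|}{P(\Omega)D(\Omega)^2},
\end{equation}
and the constant $12$ is optimal.
\end{teor}

By \cite{AAC23}, the constant $1$ in the bound for $\sigma_1$ in \eqref{eq:PWk} cannot be raised above $j_{1,1}^2/2$. Inequality \eqref{eq:twelve} extends Troesch's bound from profiles to all planar convex sets.

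The gap between the two sides of Theorem \ref{teor:main} is real, and it appears among domains that collapse onto a given convex set $K$. Let $\psi(K)$ be the subgaussian constant of Definition \ref{def:psi}. It is comparable to $\rho(K)^{-1/2}$ by the recent preprint \cite{OAI26}, which we use only in Remark \ref{oss:wedge}.

\begin{teor}\label{teor:collapse}
Let $K\subset\R^{n-1}$ be bounded, open and convex. For an affine function $h$, let
\begin{equation}\label{eq:omegaeps}
\Omega_\eps=\{(x,y)\in K\times\R:\ 0<y<\eps h(x)\}.
\end{equation}
If $h\equiv1$, then $\Lambda_1(\Omega_\eps)\to\mu_1(K)$ as $\eps\to0$. Moreover, there is an affine function $h$, positive on at least half of $K$, such that
\[
\liminf_{\eps\to0}\mu_1(\Omega_\eps)\ge c\,\mu_1(K),\qquad\qquad
\limsup_{\eps\to0}\Lambda_1(\Omega_\eps)\le\frac{C}{\psi(K)^2}.
\]
\end{teor}

Together these results give the order of the extreme values of $F$ in every dimension.

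\begin{teor}\label{teor:ratio}
Let $\mathcal K_n$ be the class of bounded, open and convex subsets of $\R^n$. Then
\[
c\le\inf_{\mathcal K_n}F\le1,\qquad\qquad c\,n\le\sup_{\mathcal K_n}F\le 8n .
\]
Moreover $\inf_{\mathcal K_n}F<1$ for every $n\ge3$, while $\inf_{\mathcal K_2}F\ge\pi^2/12>0.82$.
\end{teor}

We do not settle Conjecture \ref{conj}. Theorem \ref{teor:ratio} improves the lower bound of \cite{HM22}, and shows that neither of the conjectured constants is valid in all dimensions.

The lower bounds for $\sigma_k$ come from transporting a density on $\Omega$ to the uniform measure on an inner parallel set. The outcome is a version of the HWI inequality of Otto and Villani \cite{OV00} with a boundary term. Mass transport was applied to inequalities with trace terms by Maggi and Villani \cite{MV05} and by Kolesnikov and Milman \cite{KM14}. There the target is a ball, and the trace is on the larger side of the inequality. The upper bound in Theorem \ref{teor:main} follows the strategy of \cite{KM14}, which is to reduce to Lipschitz functions by a theorem of E.~Milman \cite{Mil09}. The new point is an estimate free of the isoperimetric ratio that appears in \cite{KM14}.

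Section \ref{sec:tools} collects the tools. Sections \ref{sec:lower} and \ref{sec:upper} contain the lower and the upper bounds of Theorems \ref{teor:main} and \ref{teor:PW}. We prove Theorem \ref{teor:collapse} in Section \ref{sec:collapse} and Theorem \ref{teor:ratio} in Section \ref{sec:ratio}.

\section{Notation and tools}\label{sec:tools}

All domains are bounded, open and convex. We write $m=m_\Omega$ for the uniform probability measure on $\Omega$, and $\tau$ for the normalized measure $\Hn$ on $\partial\Omega$. The norm of $L^2(m)$ is $\|\cdot\|$, and
\[
\delta=\frac{|\Omega|}{P(\Omega)}.
\]
With this notation, $\mu_1$ and $\Lambda_1$ are the largest constants such that
\begin{equation}\label{eq:var}
\mu_1\Var_m(v)\le\|\nabla v\|^2,\qquad\qquad\Lambda_1\Var_\tau(v)\le\|\nabla v\|^2
\qquad\text{for all }v\in H^1(\Omega).
\end{equation}

\begin{defi}\label{def:rho}
The \emph{logarithmic Sobolev constant} $\rho(\Omega)$ is the largest $\rho$ such that
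\[
\rho\int v^2\log\frac{v^2}{\|v\|^2}\,dm\le2\|\nabla v\|^2\qquad\text{for all }v\in H^1(\Omega)\setminus\{0\}.
\]
\end{defi}

It is positive by the Sobolev embedding. Linearizing at $v=1$ gives $\rho(\Omega)\le\mu_1(\Omega)$.

\begin{defi}\label{def:psi}
Let $K$ have barycenter $\bar x$. Its \emph{subgaussian constant} $\psi(K)$ is the least $a>0$ such that
\[
m_K\{(x-\bar x)\cdot\theta>t\}\le2e^{-t^2/a^2}\qquad\text{for all }|\theta|=1\text{ and }t>0.
\]
\end{defi}

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, which is concave in $\Omega$, and let $r=\max d$. The inner parallel sets $\Omega_{-s}=\{x\in\Omega:d(x)>s\}$ are convex. We fix a Borel map $p:\Omega\to\partial\Omega$ with $|x-p(x)|=d(x)$.

\begin{lemma}\label{lem:parallel}
The following properties hold.
\begin{enumerate}
\item[(i)] If $g\ge0$ is a Borel function on $\partial\Omega$ and $0<s<r$, then
\[
\int_{\partial\Omega_{-s}}g\circ p\,d\Hn\le\int_{\partial\Omega}g\,d\Hn .
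\]
\item[(ii)] If $f$ is continuous on $\overline\Omega$, then, as $s\to0$,
\[
\int_{\Omega_{-s}}f\,dm=\int f\,dm-\frac s\delta\int f\,d\tau+o(s).
\]
\item[(iii)] For every $s\ge0$ we have $1-s/\delta\le m(\Omega_{-s})\le e^{-s/\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the metric projection onto $\overline{\Omega_{-s}}$, which is $1$-Lipschitz. If $x\in\partial\Omega_{-s}$, then $|x-p(x)|=s$, and no point of $\overline{\Omega_{-s}}$ is closer to $p(x)$. Hence $q(p(x))=x$. For a Borel set $B\subset\partial\Omega$, the set $\{x\in\partial\Omega_{-s}:p(x)\in B\}$ is therefore contained in $q(B)$, and its measure is at most $\Hn(B)$. This proves (i).

By the coarea formula, for $s<r$,
\[
\int_{\Omega\setminus\Omega_{-s}}f\,dx=\int_0^s\int_{\partial\Omega_{-t}}f\,d\Hn\,dt.
\]
The boundary measure of a convex body is weakly continuous under Hausdorff convergence \cite[Section 4.2]{Sch14}, and (ii) follows. The same formula with $f=1$, together with (i), gives the lower bound in (iii). Finally, the concavity of $d$ and the Brunn--Minkowski inequality show that $\log m(\Omega_{-s})$ is concave on $[0,r)$. Its value at $0$ is $0$ and its derivative at $0$ is $-1/\delta$, which gives the upper bound.
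\end{proof}

\subsection{Further tools}

For a probability measure $\alpha=f\,m$ we write $H(\alpha)=\int f\log f\,dm\ge0$. The Wasserstein distance is defined by $W_2(\alpha,\beta)^2=\min\E|X-Y|^2$, the minimum being over pairs $(X,Y)$ with laws $\alpha$ and $\beta$. We shall use four known results.

\begin{teor}[McCann \cite{McC97}]\label{teor:mccann}
Let $\alpha_0,\alpha_1$ be probability measures on $\Omega$ with bounded densities, and let $(X,Y)$ attain $W_2(\alpha_0,\alpha_1)$. For $\eps\in(0,1)$, the law $\alpha_\eps$ of $(1-\eps)X+\eps Y$ has a density, and
\[
H(\alpha_\eps)\le(1-\eps)H(\alpha_0)+\eps H(\alpha_1).
\]
\end{teor}

\begin{teor}[Otto, Villani \cite{OV00}; in this generality \cite{BGL01,G09}]\label{teor:OV}
Every probability measure $\alpha=f\,m$ satisfies $\rho(\Omega)\,W_2(\alpha,m)^2\le2H(\alpha)$.
\end{teor}

\begin{teor}[E.~Milman \cite{Mil09}]\label{teor:milman}
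There is a universal constant $C_0$ such that, for every convex domain in any dimension,
\[
\frac1{\mu_1(\Omega)}\le C_0\,\sup_f\ \inf_{a\in\R}\Big(\int|f-a|\,dm\Big)^2,
\]
where $f$ runs over the $1$-Lipschitz functions on $\Omega$.
\end{teor}

\begin{teor}[Payne, Weinberger \cite{PW60,B03}; Kr\"oger \cite{K99}]\label{teor:diam}
For every convex domain in $\R^n$,
\[
\pi^2\le\mu_1(\Omega)D(\Omega)^2\le4j_{n/2-1,1}^2\le2n(n+4),
\]
where $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$.
\end{teor}

\section{Lower bounds for the Steklov eigenvalues}\label{sec:lower}

The key estimate bounds the boundary mass of a density by a transport cost. The dimension does not appear in it.

\begin{prop}\label{prop:HWI}
Let $f\in C^1(\overline\Omega)$ be positive with $\int f\,dm=1$. Let $0<s<r$, let $m_s$ be the uniform probability measure on $\Omega_{-s}$, and set $L=-\log m(\Omega_{-s})$. Then
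\begin{equation}\label{eq:HWI}
\frac s\delta\int f\,d\tau\le L-H(fm)+W_2(fm,m_s)\Big(\int\frac{|\nabla f|^2}{f}\,dm\Big)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
Let $(X,Y)$ attain $W_2(fm,m_s)$, let $Z_\eps=(1-\eps)X+\eps Y$, and let $\alpha_\eps$ be the law of $Z_\eps$. Since $H(m_s)=L$, Theorem \ref{teor:mccann} gives
\begin{equation}\label{eq:above}
H(\alpha_\eps)\le H(fm)+\eps\big(L-H(fm)\big).
\end{equation}

By the concavity of $d$ we have $d(Z_\eps)\ge\eps\,d(Y)>\eps s$ almost surely, so $\alpha_\eps$ is concentrated on $\Omega_{-\eps s}$. The relative entropy of $\alpha_\eps$ with respect to the normalized restriction of $fm$ to $\Omega_{-\eps s}$ is non-negative. This means that
\[
H(\alpha_\eps)\ge\E\log f(Z_\eps)-\log\int_{\Omega_{-\eps s}}f\,dm .
\]
We expand the two terms as $\eps\to0$. Since $\log f$ is $C^1$ on the compact convex set $\overline\Omega$,
\[
\E\log f(Z_\eps)=H(fm)+\eps\,\E\big[\nabla\log f(X)\cdot(Y-X)\big]+o(\eps).
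\]
By Lemma \ref{lem:parallel}(ii),
\[
-\log\int_{\Omega_{-\eps s}}f\,dm=\eps\,\frac s\delta\int f\,d\tau+o(\eps).
\]
Comparing with \eqref{eq:above}, dividing by $\eps$ and letting $\eps\to0$, we obtain
\[
\frac s\delta\int f\,d\tau\le L-H(fm)+\E\big[\nabla\log f(X)\cdot(X-Y)\big].
\]
The Cauchy--Schwarz inequality applied to the last term gives \eqref{eq:HWI}.
\end{proof}

Two bounds for the transport cost give two trace inequalities.

\begin{prop}\label{prop:trace}
Let $0<t<1$ and $\ell=-\log(1-t)$. Then every $v\in H^1(\Omega)$ satisfies
\begin{align}
t\int v^2\,d\tau&\le\ell\,\|v\|^2+2D(\Omega)\,\|v\|\,\|\nabla v\|,\label{eq:traceD}\\
t\int v^2\,d\tau&\le\Big(\sqrt\ell\,\|v\|+\sqrt{2/\rho(\Omega)}\;\|\nabla v\|\Big)^2.\label{eq:tracerho}
\end{align}
\end{prop}

\begin{proof}
By density and the continuity of the trace, we may assume $v\in C^1(\overline\Omega)$. We may also assume $v>0$ on $\overline\Omega$. Indeed, $v_\eta=\sqrt{v^2+\eta}$ satisfies $|\nabla v_\eta|\le|\nabla v|$ and converges uniformly to $|v|$ as $\eta\to0$. By homogeneity, let $\|v\|=1$.

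Take $s=t\delta$. By Lemma \ref{lem:parallel}(iii) we have $m(\Omega_{-s})\ge1-t>0$, so $s<r$ and $L\le\ell$. Write $H=H(v^2m)$ and $W=W_2(v^2m,m_s)$. Proposition \ref{prop:HWI} with $f=v^2$ reads
\begin{equation}\label{eq:HWIv}
t\int v^2\,d\tau\le L-H+2W\|\nabla v\|.
\end{equation}
Since $H\ge0$ and $W\le D(\Omega)$, we get \eqref{eq:traceD}.

On the other hand, the triangle inequality and Theorem \ref{teor:OV} give
\[
W\le W_2(v^2m,m)+W_2(m_s,m)\le\sqrt{2/\rho}\,\big(\sqrt H+\sqrt L\big).
\]
Set $y=\sqrt{2/\rho}\,\|\nabla v\|$. The right-hand side of \eqref{eq:HWIv} is then at most
\[
L+2y\sqrt L+\big(2y\sqrt H-H\big)\le\big(\sqrt L+y\big)^2,
\]
which proves \eqref{eq:tracerho}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{teor:main}]
Let $v\in H^1(\Omega)$. Subtracting a constant, assume $\int v\,dm=0$. Then $\|v\|\le\rho^{-1/2}\|\nabla v\|$, because $\rho\le\mu_1$. We use \eqref{eq:tracerho} with $t=3/4$, so that $\ell=2\log2$. Since $\log 2<25/36$,
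\[
\Var_\tau(v)\le\int v^2\,d\tau\le\frac83\big(1+\sqrt{\log2}\big)^2\,\frac{\|\nabla v\|^2}{\rho}\le\frac83\Big(\frac{11}6\Big)^2\frac{\|\nabla v\|^2}{\rho}\le\frac9\rho\,\|\nabla v\|^2 .
\]
By \eqref{eq:var}, $\Lambda_1\ge\rho/9$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:PWk}]
Every subspace of $H^1(\Omega)$ of dimension $k+1$ contains a function $v\ne0$ that is orthogonal in $L^2(m)$ to the Neumann eigenfunctions of $\mu_0,\dots,\mu_{k-1}$. It satisfies $\|v\|\le\mu_k^{-1/2}\|\nabla v\|$. We use \eqref{eq:traceD} with $t=9/10$, and the bound $\mu_k^{-1/2}\le D/\pi$ from Theorem \ref{teor:diam}:
\[
\int v^2\,d\tau\le\frac{10}9\Big(\frac{\log10}{\pi}+2\Big)\frac{D}{\sqrt{\mu_k}}\,\|\nabla v\|^2 .
\]
The numerical factor is less than $3.04<\pi$. Hence \eqref{eq:minmax} gives $\Lambda_k\ge\sqrt{\mu_k}/(\pi D)$. Using Theorem \ref{teor:diam} once more, $\Lambda_1\ge1/D^2$.
\end{proof}

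\section{Upper bounds for the Steklov eigenvalue}\label{sec:upper}

We first show that a Lipschitz function cannot be much more spread out in $\Omega$ than on $\partial\Omega$.

\begin{prop}\label{prop:lip}
Let $f$ be $1$-Lipschitz on $\overline\Omega$ with $\int f\,d\tau=0$. Then
\[
\int|f|\,dm\le2\Big(\int f^2\,d\tau\Big)^{1/2}+\delta .
\]
\end{prop}

\begin{proof}
We have $|f|\le|f\circ p|+d$ in $\Omega$. By Lemma \ref{lem:parallel}(iii),
\[
\int d\,dm=\int_0^\infty m(\Omega_{-s})\,ds\le\delta,
\qquad
\int e^{d/(2\delta)}\,dm=1+\int_0^\infty\frac{e^{s/(2\delta)}}{2\delta}\,m(\Omega_{-s})\,ds\le2 .
\]
By the coarea formula and Lemma \ref{lem:parallel}(i),
\[
\int(f\circ p)^2e^{-d/(2\delta)}\,dm\le\frac1{|\Omega|}\int_0^\infty e^{-s/(2\delta)}\,ds\int_{\partial\Omega}f^2\,d\Hn=2\int f^2\,d\tau .
\]
The Cauchy--Schwarz inequality now gives $\int|f\circ p|\,dm\le2(\int f^2\,d\tau)^{1/2}$.
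\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{teor:main}]
By \eqref{eq:var}, every $1$-Lipschitz function $f$ satisfies $\Var_\tau(f)\le1/\Lambda_1$. Let $x_0$ be the barycenter of $\tau$. Applying this to the $n$ coordinate functions and using the divergence theorem, we get
\[
n\delta=\int(x-x_0)\cdot\nu\,d\tau\le\Big(\int|x-x_0|^2\,d\tau\Big)^{1/2}\le\Big(\frac n{\Lambda_1}\Big)^{1/2}.
\]
In particular $\delta\le\Lambda_1^{-1/2}$. Proposition \ref{prop:lip} then shows that
\[
\inf_{a\in\R}\int|f-a|\,dm\le3\Lambda_1^{-1/2}
\]
for every $1$-Lipschitz $f$. By Theorem \ref{teor:milman}, $\Lambda_1\le9C_0\,\mu_1$.
\end{proof}

In the plane a linear test function is enough, thanks to the following lemma.

\begin{lemma}\label{lem:arc}
Let $f$ be concave and continuous on $[0,1]$, with $f(0)=f(1)=0$. Then, for every $z\in\R$,
\[
\int_0^1\Big((x-z)^2-\frac1{12}\Big)\sqrt{1+f'(x)^2}\,dx\ge0 .
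\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of finite non-negative measures $\alpha$ on $[0,1]$ such that $\int((x-z)^2-\frac1{12})\,d\alpha\ge0$ for all $z$. It is a convex cone, closed under integration in a parameter. A non-zero measure belongs to $\mathcal C$ exactly when its normalization has variance at least $1/12$. Let $U_I$ denote the uniform probability measure on the interval $I$. We need two families of elements of $\mathcal C$.

First, $U_{[0,a]}+U_{[b,1]}\in\mathcal C$ for $0<a\le b<1$. Indeed, with $S=a+1-b\le1$, the variance is
\[
\frac{a^2+(1-b)^2}{24}+\frac{(2-S)^2}{16}\ge\frac{S^2}{48}+\frac{(2-S)^2}{16}=\frac{1+(1-S)(2-S)}{12}\ge\frac1{12}.
\]
Second, $U_{[0,1]}+\lambda U_{[0,a]}\in\mathcal C$ for $a>0$ and $0\le\lambda\le1-2a$. Indeed, the variance is
\[
\frac1{12}+\frac{\lambda}{12(1+\lambda)^2}\Big[3(1-a)^2-(1+\lambda)(1-a^2)\Big],
\]
and the bracket is at least $(1-a)^2(1-2a)\ge0$, because $1+\lambda\le2(1-a)$.

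Now, for every $\xi\in\R$,
\[
\sqrt{1+\xi^2}=\int_0^\infty\max\{|\xi|,q\}\,(1+q^2)^{-3/2}\,dq .
\]
It is therefore enough to prove that $\max\{|f'|,q\}\,dx\in\mathcal C$ for each $q>0$. Write
\[
\max\{|f'|,q\}=q+(f'-q)_++(-f'-q)_+ ,
\]
and let $M_1$ and $M_2$ be the integrals of the last two terms. By reflection we may assume $M_1\ge M_2$. If $M_1=0$ there is nothing to prove.

Otherwise, let $a=\sup\{x:f'(x)>q\}$. Since $f'$ is non-increasing, $(f'-q)_+\,dx=M_1\alpha_1$, where $\alpha_1$ is a mixture of measures $U_{[0,a']}$ with $a'\le a$. Likewise $(-f'-q)_+\,dx=M_2\alpha_2$, where $\alpha_2$ is a mixture of measures $U_{[b',1]}$ with $b'\ge a$. Moreover,
\[
0=\int_0^1f'\,dx\ge(M_1+qa)-\big(M_2+q(1-a)\big),
\]
so that $\lambda:=(M_1-M_2)/q\le1-2a$. Hence
\[
\max\{|f'|,q\}\,dx=M_2(\alpha_1+\alpha_2)+q\big(U_{[0,1]}+\lambda\alpha_1\big)
\]
is a superposition of measures from the two families.
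\end{proof}

\begin{proof}[Proof of \eqref{eq:twelve}]
We may assume that $D(\Omega)=1$ and that $(0,0),(1,0)\in\partial\Omega$. The lines $x=0$ and $x=1$ meet $\overline\Omega$ only at these points. Thus $\partial\Omega$ is the union of the graphs of $f_1$ and $-f_2$, where $f_1$ and $f_2$ are as in Lemma \ref{lem:arc}. Adding the two inequalities gives $\Var_\tau(x)\ge1/12$, and $\Lambda_1\le12$ by \eqref{eq:var}.

For the sets $\{0<x<1,\ 0<y<6\eps x(1-x)\}$ we have $D\to1$ and $\Lambda_1\to12$ as $\eps\to0$, by \cite{HM22,T65}. So the constant is optimal.
\end{proof}

\section{Collapsing domains}\label{sec:collapse}

In this section $K\subset\R^{n-1}$ is a convex domain, $h$ is affine, and $\Omega_\eps$ is given by \eqref{eq:omegaeps}. We begin with profiles that stay positive. If $h>0$ on $\overline K$ and $\int h\,dm_K=1$, we define, as in the planar case,
\[
\mu_1(h)=\min_{\int_Khv=0}\frac{\int_Kh|\nabla v|^2\,dx}{\int_Khv^2\,dx},
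\qquad\qquad
\sigma_1(h)=\min_{\int_Kv=0}\frac{\int_Kh|\nabla v|^2\,dx}{\int_Kv^2\,dx},
\]
with $v\in H^1(K)\setminus\{0\}$. The next lemma is proved by the compactness argument used in \cite{HM22} for $n=2$.

\begin{lemma}\label{lem:limit}
For such $h$ we have $\mu_1(\Omega_\eps)\le\mu_1(h)$, and $\Lambda_1(\Omega_\eps)\to\sigma_1(h)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The area element of $\partial\Omega_\eps$ is $dx$ on the bottom face and $(1+O(\eps^2))\,dx$ on the top face. On the lateral part it is $\eps$ times that of $\partial\Omega_1$. Test functions depending only on $x$ therefore give $\mu_1(\Omega_\eps)\le\mu_1(h)$ and $\limsup\Lambda_1(\Omega_\eps)\le\sigma_1(h)$.

Let $v_\eps$ be a principal Steklov eigenfunction with $\int v_\eps\,d\tau=0$ and $\int v_\eps^2\,d\tau=1$. Set $V_\eps(x,y)=v_\eps(x,\eps y)$ on $\Omega_1$. Then
\[
\Lambda_1(\Omega_\eps)=\int\Big(|\nabla_xV_\eps|^2+\eps^{-2}|\partial_yV_\eps|^2\Big)\,dm_{\Omega_1},
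\]
and the trace of $V_\eps$ on the bottom face is bounded in $L^2$. Hence $V_\eps$ is bounded in $H^1(\Omega_1)$. Any sequence $\eps\to0$ has a subsequence along which $V_\eps$ converges, weakly in $H^1(\Omega_1)$ and strongly in $L^2(\partial\Omega_1)$, to a function $V$ independent of $y$. The normalizations become $\int V\,dm_K=0$ and $\int V^2\,dm_K=1$. By lower semicontinuity, along this subsequence,
\[
\liminf\Lambda_1(\Omega_\eps)\ge\int h|\nabla V|^2\,dm_K\ge\sigma_1(h).\qedhere
\]
\end{proof}

We now let the profile vanish inside $K$, far out in the tail of a linear function. The domain $\Omega_\eps$ is then a wedge.

\begin{prop}\label{prop:wedge}
Let $K$ have barycenter $0$, let $|\theta|=1$, and let $\varsigma^2$ be the variance of $X=x\cdot\theta$ under $m_K$. Let $b\ge2\varsigma$ be such that $m_K\{X>2b\}=e^{-N}>0$, and let $h=b-X$. Then $h>0$ on at least half of $K$, and
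\[
\liminf_{\eps\to0}\mu_1(\Omega_\eps)\ge\frac{4}{5C_0}\,\mu_1(K),\qquad\qquad\limsup_{\eps\to0}\Lambda_1(\Omega_\eps)\le\frac{6eN}{b^2}.
\]
\end{prop}

\begin{proof}
In this proof $\E$ denotes the integral with respect to $m_K$. We have $\E h_+\ge b$ and $\E h_+^2\le b^2+\varsigma^2\le5b^2/4$. The projection of $m_{\Omega_\eps}$ on $K$ has density $h_+/\E h_+$ with respect to $m_K$.

Let $f$ be $1$-Lipschitz on $\Omega_\eps$. Extend it to a $1$-Lipschitz function on $\R^n$, and let $a=\E f(\cdot,0)$. By the Cauchy--Schwarz inequality and \eqref{eq:var} on $K$,
\[
\int|f-a|\,dm_{\Omega_\eps}\le\frac{\E\big[h_+|f(\cdot,0)-a|\big]}{\E h_+}+O(\eps)\le\Big(\frac5{4\mu_1(K)}\Big)^{1/2}+O(\eps),
\]
uniformly in $f$. Theorem \ref{teor:milman} gives the bound for $\mu_1$.

Let $w$ be the density of $X$, and let $S(t)=m_K\{X>t\}$ and $G=1-S$. By the Pr\'ekopa--Leindler inequality, $w$, $S$ and $G$ are log-concave. Cantelli's inequality $S(t)\le\varsigma^2/(\varsigma^2+t^2)$, $t>0$, gives $N\ge\log17>2$ and $G(b/2)\ge1/2$. In particular $h>0$ on at least half of $K$.

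Set $l=b/N<b/2$ and $I=[b-l,b]$. The interval $I$ lies in the interior of the support of $w$. The log-concavity of $G$ and $S$ means that $w'/w\le w/G$ and $-w'/w\le w/S$ almost everywhere on $I$. Therefore
\[
\log\frac{\max_Iw}{\min_Iw}\le\int_I\Big(\frac wG+\frac wS\Big)\,dt=\log\frac{G(b)}{G(b-l)}+\log\frac{S(b-l)}{S(b)}\le\log2+1 .
\]
In the last step we used the convexity of $-\log S$: its mean slope on $I$ is at most its mean slope on $[b,2b]$, which is at most $N/b=1/l$.

We test \eqref{eq:var} with $v=(X-b+l)_+$. For every $\eps$,
\[
\int|\nabla v|^2\,dm_{\Omega_\eps}=\frac1{\E h_+}\int_I(b-t)w(t)\,dt\le\frac{l^2}{2b}\max_Iw .
\]
As $\eps\to0$, the projection of $\tau$ on $\overline K$ converges weakly to the uniform probability measure $m'$ on $K\cap\{X<b\}$. The function $v$ vanishes on a set of $m'$-measure $G(b-l)/G(b)\ge1/2$, so that $(\int v\,dm')^2\le\frac12\int v^2\,dm'$. Thus
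\[
\lim_{\eps\to0}\Var_\tau(v)=\Var_{m'}(v)\ge\frac12\int v^2\,dm'\ge\frac{l^3}6\min_Iw .
\]
Dividing the two estimates, we get $\limsup\Lambda_1(\Omega_\eps)\le6e/(lb)=6eN/b^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:collapse}]
The first assertion is Lemma \ref{lem:limit} with $h\equiv1$. For the second, put the barycenter of $K$ at the origin and let $a^2=\psi(K)^2/2$. By the definition of $\psi(K)$, there are a unit vector $\theta$ and $t>0$ such that
\[
1\ge m_K\{x\cdot\theta>t\}>2e^{-t^2/a^2}.
\]
In particular $t^2>a^2\log2$. Let $\varsigma^2$ be the variance of $x\cdot\theta$.

If $t\ge4\varsigma$, we apply Proposition \ref{prop:wedge} with $b=t/2$. Here $N<4b^2/a^2$, so $\limsup\Lambda_1(\Omega_\eps)\le24e/a^2$.

If $t<4\varsigma$, we take $h\equiv1$. Then $\mu_1(\Omega_\eps)=\mu_1(K)$ for small $\eps$, and
\[
\lim_{\eps\to0}\Lambda_1(\Omega_\eps)=\mu_1(K)\le\frac1{\varsigma^2}\le\frac{16}{a^2\log2}.\qedhere
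\]
\end{proof}

\begin{oss}\label{oss:wedge}
The preprint \cite{OAI26} proves that $\rho(K)\ge c\,\psi(K)^{-2}$ for all convex domains; the converse is Herbst's classical argument. Granting this, we can describe the least Steklov eigenvalue among collapsing domains.

Let $h$ be any positive concave function on a convex set $K'\subset K$ with $|K'|\ge|K|/2$, extended by zero, and define $\Omega_\eps$ by \eqref{eq:omegaeps}. Berwald's inequality gives $\int h^2\,dm_K\le4(\int h\,dm_K)^2$. By the Cauchy--Schwarz inequality applied to the tails, $\limsup\psi(\Omega_\eps)\le C\psi(K)$. Theorem \ref{teor:main} then gives $\liminf\Lambda_1(\Omega_\eps)\ge c\,\rho(K)$. By Theorem \ref{teor:collapse}, an affine profile attains this value up to a universal factor. This is the counterpart in higher dimension of the minimality of right triangles proved in \cite{AAC23}.
\end{oss}

\section{The ratio \texorpdfstring{$\mu/\sigma$}{mu/sigma}}\label{sec:ratio}

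It remains to construct domains for which $F$ is large, and domains for which $F<1$.

\begin{prop}\label{prop:large}
For every $n\ge4$ there is a convex domain $\Omega\subset\R^n$ with
\[
D(\Omega)\le2,\qquad\mu_1(\Omega)\ge cn^2,\qquad\Lambda_1(\Omega)\le Cn .
\]
\end{prop}

\begin{proof}
Consider the cone
\[
K=\Big\{(t,z)\in\R\times\R^{n-2}:\ 0<t<1,\ |z|<\frac{1-t}n\Big\}.
\]
Under $m_K$, the coordinate $t$ has density $(n-1)(1-t)^{n-2}$ and mean $1/n$. Every $1$-Lipschitz function $f$ on $\overline K$ satisfies
\[
\int|f-f(0)|\,dm_K\le\int(t+|z|)\,dm_K\le\frac2n,
\]
so $\mu_1(K)\ge n^2/(4C_0)$ by Theorem \ref{teor:milman}. Moreover,
\[
2\exp\Big(-\frac1{16\,\psi(K)^2}\Big)\ge m_K\Big\{t-\frac1n>\frac14\Big\}=\Big(\frac34-\frac1n\Big)^{n-1}\ge2^{1-n},
\]
so $\psi(K)^{-2}\le16\,n\log2$. We conclude by Theorem \ref{teor:collapse}, taking $\eps$ small.
\end{proof}

\begin{oss}
For these domains, \eqref{eq:PWk} with $k=1$ is an equality up to a universal factor. They also show that $\rho$ cannot be replaced by $\mu_1$ on the left-hand side of Theorem \ref{teor:main}.

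Nor can $\mu_1$ be replaced by $\rho$ on the right-hand side. Indeed, if $\Omega$ is as in Proposition \ref{prop:large}, then
\[
\rho(\Omega\times(0,\eps))\le\rho(\Omega)\le9\Lambda_1(\Omega)\le Cn,
\qquad
\lim_{\eps\to0}\Lambda_1(\Omega\times(0,\eps))=\mu_1(\Omega)\ge cn^2 .
\]
\end{oss}

\begin{prop}\label{prop:small}
For every $n\ge3$ there is a convex polytope $\Omega\subset\R^n$ with $F(\Omega)<1$.
\end{prop}

\begin{proof}
Let $T=\{0<x_2<x_1<1\}$ and $K=T\times(0,1/2)^{n-3}$. The Neumann eigenfunctions of $T$ are the eigenfunctions of the unit square that are symmetric in $x_1,x_2$. Hence $\mu_1(K)=\pi^2$ is simple, with eigenfunction
\[
u=\cos\pi x_1+\cos\pi x_2,\qquad\int u^2\,dm_K=1 .
\]
Let $g=\frac13-(x_1-x_2)$, so that $\int g\,dm_K=0$. We have
\[
\int_0^1\!\!\int_0^1|x_1-x_2|\cos^2\pi x_1\,dx_1dx_2=\frac16+\frac1{4\pi^2},
\qquad
\int_0^1\!\!\int_0^1|x_1-x_2|\cos\pi x_1\cos\pi x_2\,dx_1dx_2=-\frac1{\pi^2}.
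\]
It follows that $\int gu^2\,dm_K=3/(2\pi^2)$.

Let $h_t=1+tg$. At $t=0$ both $\mu_1(h_t)$ and $\sigma_1(h_t)$ equal the simple eigenvalue $\pi^2$. They are therefore differentiable there, with
\[
\frac{d}{dt}\mu_1(h_t)\Big|_{t=0}=\int g\big(|\nabla u|^2-\pi^2u^2\big)\,dm_K,
\qquad
\frac{d}{dt}\sigma_1(h_t)\Big|_{t=0}=\int g|\nabla u|^2\,dm_K .
\]
The first derivative minus the second equals $-3/2$, so $\mu_1(h_t)<\sigma_1(h_t)$ for small $t>0$. Fix such a $t$ and take $h=h_t$ in \eqref{eq:omegaeps}. By Lemma \ref{lem:limit}, $F(\Omega_\eps)<1$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:ratio}]
The bound $F\ge c$ is the upper bound in Theorem \ref{teor:main}. Lemma \ref{lem:limit} with $h\equiv1$ gives $\inf F\le1$, and Proposition \ref{prop:small} gives $\inf F<1$ for $n\ge3$. For $n=2$, inequality \eqref{eq:twelve} and Theorem \ref{teor:diam} give $F\ge\pi^2/12$.

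By \eqref{eq:PWk} and Theorem \ref{teor:diam},
\[
F\le\pi D\sqrt{\mu_1}\le\pi\sqrt{2n(n+4)}\le8n .
\]
Finally, $\sup F\ge cn$ follows from Proposition \ref{prop:large} for $n\ge4$, and from $F\ge c$ for $n=2,3$.
\end{proof}

\end{document}
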